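\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Type}{\operatorname{Type}}
\newcommand{\q}[1]{\langle #1\rangle}
\title{Quadratic types of all lines on a smooth quintic threefold}
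\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pauli defined the type of a simple line on a quintic threefold and identified it with a local index. We define the type of every line on every smooth quintic threefold over a field $k$ of characteristic zero, including multiple lines and lines that move in a family. We show that it equals the local index, that it vanishes for all but finitely many lines, and that
\[\sum_{l\subset X}\Tr_{k(l)/k}\Type(l)=15\q1\in\W(k).\]
We also compute the contribution of each line to the dynamic Euler number. Pauli's conjecture that dynamic intersection assigns indices in $\GW(k)$ to the distinguished varieties turns out to be false. A corrected form in the Witt ring holds for every smooth quintic threefold.
\end{abstract}

\section{Introduction}

The 27 lines on a smooth cubic surface are always simple. Kass and Wickelgren \cite{KW21} weight each by the degree of its Segre involution and obtain a count in the Grothendieck--Witt ring $\GW(k)$ that holds for every smooth cubic.

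For quintic threefolds the corresponding theorem is due to Pauli \cite{P}. The Gauss map along a general line is a plane quartic. Projection from each of its three double points gives an involution of the line, and the \emph{type} of the line is the product of the degrees of these involutions. Pauli proves that the type of a simple line on $X=\{f=0\}$ is the local index of the section $\sigma_f$ of $\mathcal E=\operatorname{Sym}^5\mathcal S^*\to\operatorname{Gr}(2,5)$. For \emph{general} $X$ and $\operatorname{char}k\ne2,5$ this gives
\begin{equation}\label{eq:count}
\sum_{l\subset X}\Tr_{k(l)/k}\Type(l)=e^{\A^1}(\mathcal E)=1445\q1+1430\q{-1}.
\end{equation}
The Euler number was first computed by Levine \cite{Le}. The involutions were introduced over $\mathbb R$ by Finashin and Kharlamov \cite{FK}. Espreafico, McKean and Pauli \cite{EMP} extended the theorem to general hypersurfaces of degree $2n-1$ in $\PP^{n+1}$.

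All of these results concern simple lines. The Fano scheme $F(X)$ of a smooth quintic can be non-reduced and can contain curves; the Fermat quintic has no isolated line at all. We remove the hypothesis that $X$ is general. Our types lie in the Witt ring $\W(k)$, and they depend on the degree of the Gauss map onto its image, which is 1, 2 or 4. The details of the following definition are in Section \ref{sec:type}.

\begin{definition}\label{def:type}
Let $l$ be a $k$-line on a smooth quintic threefold, with $\operatorname{char}k=0$.
\begin{enumerate}
\item Suppose the Gauss map is birational, and let $w\le\infty$ be the length of $F(X)$ at $l$. If $w$ is even or infinite, $\Type(l)=0$. If $w$ is odd, the degrees of the three Segre involutions vanish to order $w-1$ on $F(X)$, and $\Type(l)$ is $\q w$ times the product of their leading coefficients.
\item If the Gauss map has degree 2, $\Type(l)$ is the degree of its covering involution.
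\item Suppose the Gauss map is a fourfold cover $(P_1:P_2)$ of a line. Then $l$ has a potential $\Phi\in k[[y,z]]$. Resolve the plane curve $\{\Phi=0\}$ by blowing up points $p$, and let $m_q,n_q$ be the multiplicities of the two branches at a crossing $q$ of the total transform. Then
\[\Type(l)=\q{\Res(P_1,P_2)}\Big(\sum_q\Tr_{k(q)/k}\q{m_qn_q}-\sum_p\Tr_{k(p)/k}\q1\Big).\]
\end{enumerate}
\end{definition}

For simple lines this is Pauli's definition. The local index of an isolated line is the usual one, and Section \ref{sec:index} extends it to the other lines.

\begin{theorem}\label{thm:main}
Let $X=\{f=0\}\subset\PP^4$ be any smooth quintic threefold over a field $k$ of characteristic zero. For every line $l$ on $X$,
\[\ind_l\sigma_f=\Tr_{k(l)/k}\Type(l)\in\W(k).\]
All but finitely many lines have type zero, and $\sum_{l\subset X}\Tr_{k(l)/k}\Type(l)=15\q1$ in $\W(k)$.
\end{theorem}

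The index of an isolated line has rank $\dim_k\cO_{F(X),l}$, so the theorem determines it in $\GW(k)$.

The second half of \cite{P} treats families of lines dynamically. One deforms $f$ to $f_t=f+tg+\cdots$ and adds up, in $\GW(k((t)))$, the indices of the lines that tend to a given distinguished variety of $\sigma_f$. For the Fermat quintic this contribution lies in $\GW(k)$ and does not depend on the general deformation. Pauli conjectures in \cite[\S5.1]{P} that the Euler number splits into local indices at the distinguished varieties for every section. In this dynamic sense the conjecture is false.

\begin{theorem}\label{thm:false}
Let $\operatorname{char}k=0$ and $n\ge3$. There is a hypersurface of degree $2n-1$ in $\PP^{n+1}_k$ with a line $l$ that is a distinguished variety and contributes
\[\q2+\q{2ct}\]
under a general deformation, where $c$ is one of the coefficients of $g$. The hypersurface is smooth if $n\ge4$ and has finitely many singular points if $n=3$.
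\end{theorem}

This class never comes from $\GW(k)$. Setting $t=1$ does not help, since over $\mathbb R$ the signature is then 2 or 0 according to the sign of $c$. What survives is the \emph{first residue}, the part not involving $\q t$.

\begin{theorem}\label{thm:true}
Let $k$ be an infinite perfect field of characteristic zero or at least $7$. Let $X$ be a smooth quintic threefold and let $g$ be general. The lines tending to a line $l\subset X$ contribute $\ind_l\sigma_f+\q t\beta_l$ with $\beta_l\in\GW(k)$.

The first residue of the contribution of a distinguished variety is $\ind_l\sigma_f$ for a point $l$ and zero for a curve. These residues do not depend on the deformation, and their sum is $15\q1$. If every curve in $F(X)$ has even multiplicity, the contributions themselves lie in $\GW(k)$ and do not depend on the general deformation.
\end{theorem}

\begin{remark}
The finite length part of a one-dimensional almost complete intersection carries a duality \cite{vSW}, and Bachmann and Wickelgren \cite{BW2} express Witt-valued Euler numbers through forms of this kind. Corollary \ref{cor:sum} below is such a formula, and we do not claim it as new. The new points are the geometric value of each term and its exact relation to the dynamic index.
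\end{remark}

Potentials for curves in Calabi--Yau threefolds go back to Clemens \cite{Cl} and Katz \cite{Ka}, and the gluing we use is of the kind studied by Ferrari \cite{Fe}. The sum in Definition \ref{def:type}(3) is a quadratic relative of A'Campo's formula \cite{AC}; compare \cite{LPS} for homogeneous singularities. Deformations of isolated zeros are treated in \cite{PW}.

Two questions remain open. Our construction of $\Phi$ needs characteristic zero, and in characteristic at least 7 we have only the less geometric Proposition \ref{prop:obstruction} in its place. We also do not know whether a smooth quintic violates the uncorrected conjecture.

\section{The local index}\label{sec:index}

Throughout, $k$ is an infinite perfect field of characteristic not 2. We write $\HH=\q1+\q{-1}$, so that $\W(k)=\GW(k)/\mathbb Z\HH$. By Springer's theorem \cite[Ch.~VI]{Lam}, a class in $\W(k((t)))$ is uniquely $\beta_1+\q t\beta_2$ with $\beta_i\in\W(k)$. Its first residue is $\beta_1$.

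\subsection{Isolated zeros}
Let $B$ be $k$ or $k[[t]]$, and let $\phi=(\phi_1,\dots,\phi_N)$ be a sequence in $B[[x_1,\dots,x_N]]$ whose quotient ring $Q$ is finite over $B$. Then $Q$ is free over $B$. Scheja and Storch \cite{SS} construct the residue functional $\eta_\phi:Q\to B$. It commutes with base change, and the form $(p,p')\mapsto\eta_\phi(pp')$ is unimodular. If $\phi'=M\phi$ is another such sequence, then
\begin{equation}\label{eq:law}
\eta_\phi(p)=\eta_{\phi'}(p\det M).
\end{equation}
For $B=k$ we write $\deg(\phi)\in\GW(k)$ for the class of the form. It is zero if some $\phi_i$ is a unit.

Let $E$ be a relatively oriented bundle of rank $N\ge2$ on a smooth proper variety $Y$ of dimension $N$. Let $\sigma$ be a section with zero scheme $Z$. In coordinates and a frame compatible with the orientation, the local index of an isolated zero is this residue form. If $Z$ is finite, the local indices add up to $e^{\A^1}(E)$, over any field \cite[Theorem 1.1 and \S2]{BW1}.

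In local arguments we assume that the zero $x$ is rational. In general one works over $k(x)$ and applies $\Tr_{k(x)/k}$.

\subsection{Planar zeros}
We call $x\in Z$ \emph{planar} if $\dim_xZ\le1$ and $d\sigma_x$ has corank at most 2.

\begin{lemma}\label{lem:pres}
Let $x$ be planar and let $V\subset\operatorname{im}d\sigma_x$ have dimension $N-2$. There are formal coordinates $e_1,\dots,e_{N-2},y,z$ and a compatible formal frame, whose first $N-2$ vectors span $V$ at $x$, in which
\begin{equation}\label{eq:pres}
\sigma=(e_1,\dots,e_{N-2},ha,hb).
\end{equation}
Here $h,a,b\in k[[y,z]]$, $h\ne0$, and $k[[y,z]]/(a,b)$ is finite dimensional.
\end{lemma}
\begin{proof}
Choose $T\subset T_xY$ mapping isomorphically onto $V$, and a frame whose first vectors span $V$. Let $e_i$ be the first $N-2$ components of $\sigma$. Complete them to coordinates by functions $y,z$ whose differentials vanish on $T$.

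Each of the last two components is a series in $y,z$ plus a sum $\sum c_ie_i$. Restricting its differential to $T$ gives $c_i(x)=0$. So a unipotent change of frame, trivial at $x$, removes these sums. The two remaining series are not both zero, since $\dim_xZ\le1$. Let $h$ be their greatest common divisor. Finally, rescale the last frame vector by a constant to make the frame compatible.
\end{proof}

\begin{definition}
The \emph{local index} of a planar zero is $\ind_x\sigma=\deg(a,b)\in\GW(k)$.
\end{definition}

If $x$ is isolated then $h$ is a unit, and this is the usual index. We show below that it never depends on the presentation \eqref{eq:pres}.

\subsection{Deforming a planar zero}
Let $\sigma_t=\sigma+ts$, where $s=\sigma_1+t\sigma_2+\cdots$ is defined near $x$. Write $\ind_x\sigma_t\in\GW(k((t)))$ for the sum of the indices of the zeros that specialize to $x$. If $x$ is isolated, then $\ind_x\sigma_t=\ind_x\sigma$, because a unimodular form over $k[[t]]$ is extended from $k$.

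Let $s=(s_1,\dots,s_{N-2},s_a,s_b)$ in the frame of \eqref{eq:pres}, and put
\[\Delta=(s_ab-s_ba)|_{e=0,\,t=0}\in k[[y,z]].\]
We call $s$ \emph{transverse} if $s_a$ or $s_b$ is a unit and $k[[y,z]]/(h,\Delta)$ is finite dimensional.

\begin{proposition}\label{prop:split}
If $s$ is transverse, then the zeros of $\sigma_t$ specializing to $x$ are isolated, and
\[\ind_x\sigma_t=\deg(a,b)+\q{-t}\deg(h,\Delta)\in\GW(k((t))).\]
\end{proposition}
\begin{proof}
After a constant change of the last two frame vectors with determinant 1, we may assume that $s_a$ is a unit. Put
\[e_i'=e_i-\frac{s_i}{s_a}ha,\qquad b'=b-\frac{s_b}{s_a}a .\]
Subtracting multiples of the component $ha+ts_a$ from the others turns $\sigma_t$ into $(e',\,ha+ts_a,\,hb')$. Consider
\[\cA=k[[e,y,z,t]]/(e',\,ha+ts_a,\,b').\]
Then $\cA/t=k[[y,z]]/(ha,b_0')$, where $b_0'=b'|_{e=0,\,t=0}$ is a unit multiple of $\Delta$. This ring is finite dimensional, because $(a,b_0')=(a,b)$ and $s$ is transverse. So $\cA$ is finite and free over $k[[t]]$. Let $\eta$ be its residue functional.

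The equation $ha=-ts_a$ makes $h$ invertible on the generic fibre. Hence the zeros in question form $\operatorname{Spec}\cA[1/t]$. By \eqref{eq:law} their total index is $\eta(h^{-1}pp')$, which is isometric to
\[\beta(p,p')=\eta(hpp').\]
The form $\beta$ is integral on $\cA$, with dual lattice $h^{-1}\cA$. Since $t/h=-a/s_a$, we have $t\,h^{-1}\cA\subset\cA$. Diagonalizing over $k[[t]]$ therefore gives $\beta=\beta_1\perp t\beta_2$ with $\beta_1,\beta_2$ unimodular.

Modulo $t$, the form $\beta_1$ is the nondegenerate part of $\beta$ on $\cA$, and $\beta_2$ is the nondegenerate part of $t\beta$ on $h^{-1}\cA$. Also $\eta$ reduces to $\eta_{(ha,b_0')}$. By \eqref{eq:law},
\[\beta(p,p')\equiv\eta_{(a,b_0')}(pp')=\eta_{(a,b)}(pp'),\qquad
t\beta\Big(\frac ph,\frac{p'}h\Big)=-\eta\Big(\frac{app'}{s_a}\Big)\equiv-\eta_{(h,\Delta)}(pp').\]
So $\beta_1=\deg(a,b)$ and $\beta_2=\q{-1}\deg(h,\Delta)$.
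\end{proof}

Any two presentations have a common transverse $s$, since transversality excludes only finitely many proper linear subspaces of local sections. Thus the Witt class of $\deg(a,b)$ is independent of the presentation. So is its rank, which is the length of $(h)/(ha,hb)$, the largest finite length submodule of $\cO_{Z,x}$.

\begin{corollary}\label{cor:sum}
Suppose that $E$ is globally generated and every zero of $\sigma$ is planar. A general $\sigma_1$ is transverse, in a suitable presentation, at every non-isolated zero. Only finitely many $\ind_x\sigma$ are nonzero, and
\[e^{\A^1}(E)=\sum_{x\in Z}\ind_x\sigma\in\W(k).\]
\end{corollary}
\begin{proof}
At a non-isolated zero $x$ we require $\sigma_1(x)\ne0$, and also $\sigma_1(x)\notin\operatorname{im}d\sigma_x$ if the corank is 2. Each requirement fails in codimension at least 2 for given $x$, and $\dim Z\le1$. So a general $\sigma_1$ meets them for all $x$. Choosing $V$ not to contain $\sigma_1(x)$ makes $s_a$ or $s_b$ a unit.

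At the generic point of a curve in $Z$, the scheme $Z$ is a local complete intersection. Its normal bundle is the subbundle of $E$ spanned by the first $N-2$ frame vectors and $(0,\dots,0,a,b)$. So $\Delta$ vanishes on a branch of $\{h=0\}$ exactly when $\sigma_1$ lies in this subbundle. A general $\sigma_1$ does not.

As $Y$ is proper, every zero of $\sigma_t$ specializes to a zero of $\sigma$. By Proposition \ref{prop:split}, $\sigma_t$ has finitely many zeros, and at least one tends to each $x$ with $\ind_x\sigma\ne0$. Now take first residues in $e^{\A^1}(E)_{k((t))}=\sum_x\ind_x\sigma_t$.
\end{proof}

\section{Definition of the type}\label{sec:type}

Let $X$ be smooth and let $l=\{x_1=x_2=x_3=0\}$, with coordinates $u,v$ on $l$. Write $S_j=k[u,v]_j$ and
\[f\equiv x_1P_1+x_2P_2+x_3P_3\pmod{(x_1,x_2,x_3)^2}.\]
The quartics $P_i$ have no common zero, and the Gauss map is $(P_1:P_2:P_3)$. Nearby lines are given by $x_i=y_iu+z_iv$. These coordinates and the frame $u^5,u^4v,\dots,v^5$ are compatible with the orientation of $\mathcal E$, and the Jacobian matrix $A_P$ of $\sigma_f$ has columns $uP_1,vP_1,\dots,uP_3,vP_3$ \cite[\S2]{P}.

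The normal bundle of $l$ is the kernel of $P:\cO(1)^3\to\cO(5)$. It is $\cO(j)\oplus\cO(-2-j)$ with $-1\le j\le1$, and $A_P$ has corank $j+1$. The corank is 2 exactly when the $P_i$ are linearly dependent, that is, when the Gauss map has degree 4.

In the rest of this section $\operatorname{char}k=0$.

\subsection{Gauss maps of degree 1 and 2}
Consider a family of linearly independent triples $P$ without common zero. Its \emph{scheme of double points} $\cD$ consists of the binary quadratic forms $D$, up to scalar, for which the span of the $P_i$ has rank at most 1 in $S_4/DS_2$. Equivalently, multiplication by $D$ has rank at most 1 as a map from $S_2$ to $S_4/(kP_1+kP_2+kP_3)$.

Thus $\cD\subset\PP^2$ is cut out by the minors of a $2\times3$ matrix of linear forms. Where the Gauss map is birational, $\cD$ has finite fibres. It is then flat of degree 3, by the Hilbert--Burch resolution.

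Locally on $\cD$ the span of the $P_i$ has a basis $DQ,DQ',P'$, where $P'$ has no zero in common with $D$. The functions
\[\alpha=\Res(Q,Q'),\qquad\nu=\Res(D,P')\]
are well defined up to squares of units, and $\nu$ is a unit. Projection from the double point is the map $(Q:Q')$. Where $\alpha\ne0$, its covering involution is the Segre involution, and $\alpha$ is its degree \cite[\S3]{P}.

Suppose the Gauss map of $l$ is birational. Then $A_P$ has corank at most 1, so $\widehat\cO_{F(X),l}=k[[\tau]]/(\tau^w)$ with $1\le w\le\infty$, where $\tau^\infty=0$. Let $w$ be odd, and form $\cD$ for the universal line over this ring. We will see that $\alpha=\alpha_0\tau^{w-1}$ for a unit $\alpha_0$ on the closed fibre $\cD_0$. The precise meaning of Definition \ref{def:type}(1) is
\[\Type(l)=\q{w\,\Nm_{\cD_0/k}(\alpha_0)}.\]

If the Gauss map has degree 2, its image is a conic. We may then assume $P=(Q^2,QQ',Q'^2)$, and $\Type(l)=\q{\Res(Q,Q')}$.

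\subsection{Gauss maps of degree 4}
After a change of coordinates $P_3=0$. Put
\[K_i=k[u,v][P_i^{-1}],\qquad K=k[u,v][(P_1P_2)^{-1}].\]
The Grothendieck residue $\res:K\to k$ sends $H/(P_1P_2)^j$ to $\eta_{(P_1^j,P_2^j)}(H)$. It vanishes on $K_1$ and on $K_2$.

The equation $f=0$ can be solved formally for $x_1$ over $K_1$, and for $x_2$ over $K_2$. Define
\[\xi_1=\int_0^{x_2}\frac{dx_2}{\partial f/\partial x_1}\in K_1[[x_2,x_3]],\qquad
\xi_2=-\int_0^{x_1}\frac{dx_1}{\partial f/\partial x_2}\in K_2[[x_1,x_3]].\]
The two integrands agree on $\{f=0\}$ when $u,v,x_3$ are held constant. Hence
\begin{equation}\label{eq:glue}
\xi_1(x_2,x_3)-\xi_2(x_1,x_3)\equiv\psi(x_3)\pmod f
\end{equation}
for some $\psi\in K[[x_3]]$. The \emph{potential} of $l$ is
\[\Phi(y,z)=\res\int_0^{yu+zv}\psi(x_3)\,dx_3\in k[[y,z]].\]
We will see that $\Phi\ne0$.

Blow up closed points $p$ repeatedly until, at every point over the origin, $\Phi$ is a unit times a monomial in regular parameters. A \emph{crossing} is a point $q$ at which this monomial has two positive exponents $m_q,n_q$. This completes Definition \ref{def:type}(3). Independence of all choices will follow from Theorem \ref{thm:main}.

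\section{The type is equal to the local index}

\subsection{Gauss maps of degree 1 and 2}
For quadratic forms $D,Q,Q'$ and a quartic $P'$ we have
\begin{equation}\label{eq:factor}
\det A_{(DQ,DQ',P')}=\Res(Q,Q')\Res(D,P').
\end{equation}
Indeed, the matrix is the composite $S_1^2\oplus S_1\to S_3\oplus S_1\to S_5$ of two Sylvester maps. A linear change of the $P_i$ multiplies $\det A_P$ by a square.

For a Gauss map of degree 2, \eqref{eq:factor} gives $\det A_P=\Res(Q,Q')^3\ne0$. So the line is simple and its index is its type, as in \cite[\S4.2]{P}.

\begin{lemma}\label{lem:norm}
If the Gauss map is birational, then $\Nm_{\cD_0/k}(\nu)$ is a square.
\end{lemma}
\begin{proof}
In the space $\A^{15}$ of triples, remove those with a common zero, the dependent ones, and those that factor through a double cover. These loci have codimension 2, 3 and 4. The remaining open set $U$ has trivial Picard group and only constant units.

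Over $U$, the scheme $\cD$ is finite and flat, and $\nu$ is a nowhere vanishing section of the square of a line bundle. So the norm of $\nu$ has the same square class at all $k$-points of $U$.

Evaluate at $(uG,vG,H)$, where $G=L_1L_2L_3$ is a product of pairwise independent linear forms and $H$ is prime to $G$. The double points are the $L_iL_j$, and the norm is $\prod_i\Res(L_i,H)^2$.
\end{proof}

Let the Gauss map of $l$ be birational. As in Lemma \ref{lem:pres}, there are coordinates and a compatible frame in which $\sigma_f=(e_1,\dots,e_5,\kappa(\tau))$. If $w=\infty$, then $\kappa=0$. This is a presentation with $(a,b)=(1,0)$, so the index is zero.

Otherwise $\kappa=\kappa_0\tau^w+\cdots$. The index $\deg(\kappa)$ is hyperbolic for even $w$, and it has Witt class $\q{\kappa_0}$ for odd $w$. On $F(X)$ the Jacobian determinants in two compatible systems differ by the square of a unit. Hence, by \eqref{eq:factor} and up to such squares,
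\[\alpha\nu=\det A_P=w\kappa_0\tau^{w-1}\quad\text{on }\cD.\]
As $\cD$ is flat over $k[\tau]/(\tau^w)$, the coefficient $\alpha_0$ is well defined and equals $w\kappa_0/\nu$ up to a square. Lemma \ref{lem:norm} gives
\[\Type(l)=\q{w(w\kappa_0)^3}=\q{\kappa_0}.\]
This proves the first assertion of Theorem \ref{thm:main} for Gauss maps of degree 1 and 2.

\subsection{The obstruction form}
Let $P_3=0$, and write $y=y_3$ and $z=z_3$. For a nonzero formal 1-form $\omega=h(a\,dy+b\,dz)$ with $a,b$ coprime, put $\ind\omega=\deg(a,b)$.The functional $\rho=\eta_{(P_1,P_2)}$ is supported in degree 6 and gives a perfect pairing on $k[u,v]/(P_1,P_2)$. Choose $\epsilon_1,\epsilon_2\in S_5$ dual to $u,v$ under this pairing. In the frame
\begin{equation}\label{eq:frame}
uP_1,\ vP_1,\ uP_2,\ vP_2,\ \epsilon_1,\ \epsilon_2
\end{equation}
the section $\sigma_f$ has components $(e_1,\dots,e_4,\omega_1,\omega_2)$. Here $e$ equals $(y_1,z_1,y_2,z_2)$ to first order, $\omega_1=\rho(u\sigma_f)$ and $\omega_2=\rho(v\sigma_f)$. On the formal surface $\Sigma=\{e=0\}$, with coordinates $y,z$, put
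\[\omega=\omega_1\,dy+\omega_2\,dz.\]

A smooth quintic contains no plane. So $f(0,0,x_3,u,v)=x_3^\mu C+O(x_3^{\mu+1})$ with $2\le\mu\le5$ and $0\ne C\in S_{5-\mu}$.

\begin{proposition}\label{prop:obstruction}
Suppose that $k$ has characteristic zero or at least $7$. Then $\omega$ vanishes to order exactly $\mu$, with leading term $\rho(x_3^\mu C\,dx_3)$ for $x_3=yu+zv$. In particular, every line on $X$ is a planar zero of $\sigma_f$. Moreover
\[\ind_l\sigma_f=\q{-\Res(P_1,P_2)}\ind\omega .\]
\end{proposition}
\begin{proof}
Let $\m=(y,z)$. The equations $e=0$ force $y_1,z_1,y_2,z_2\in\m^\mu$. So on $\Sigma$ we have
\[\sigma_f\equiv x_1P_1+x_2P_2+x_3^\mu C\pmod{\m^{\mu+1}},\]
which gives the stated term of $\omega$. The binomial coefficients $\binom\mu i$ are nonzero in $k$. If this term vanished, we would have $\rho(S_{\mu+1}C)=0$, and hence $C\in(P_1,P_2)$. That is impossible, because $\deg C\le3$. So $\dim_lF(X)\le1$. The same bound is clear for lines of corank at most 1.

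It remains to show that the determinant of the frame \eqref{eq:frame} is $-\Res(P_1,P_2)$. It is an invertible function on the complement of the irreducible hypersurface $\Res=0$, so it is a constant times a power of $\Res$. Scaling $P_1$ by $\lambda$ scales $\rho$ by $\lambda^{-1}$ and each $\epsilon_i$ by $\lambda$. So the determinant has degree 4 in $P_1$, and the exponent is 1.

For $(P_1,P_2)=(u^4,v^4)$ the resultant is 1 and the frame is $u^5,u^4v,uv^4,v^5,u^2v^3,u^3v^2$. This is an odd permutation of the monomial frame.
\end{proof}

\begin{lemma}\label{lem:potential}
In characteristic zero, $(\Phi_y,\Phi_z)^T=-M(\omega_1,\omega_2)^T$ for a matrix $M\equiv1$ modulo $\m$. In particular $\Phi\ne0$ and $\ind\omega=\ind d\Phi$.
\end{lemma}
\begin{proof}
Let $I=(\omega_1,\omega_2)\subset k[[y,z]]$, and let $(x_1,x_2,x_3)$ be the universal line over $\Sigma$. On it $f$ takes the value $\sigma_f=\omega_1\epsilon_1+\omega_2\epsilon_2$. Hence $(x_1,\,x_2-\sigma_f/P_2,\,x_3)$ solves $f=0$ modulo $\m I$.

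Substitute this solution in \eqref{eq:glue}. Since $\partial\xi_1/\partial x_2\equiv1/P_1$ modulo $\m$, we obtain
\[\psi(x_3)\equiv\xi_1(x_2,x_3)-\xi_2(x_1,x_3)-\frac{\sigma_f}{P_1P_2}\pmod{\m I}.\]
The first two terms on the right have coefficients in $K_1$ and $K_2$. Therefore $\Phi_y=\res(u\psi)\equiv-\omega_1$ and $\Phi_z=\res(v\psi)\equiv-\omega_2$ modulo $\m I$. This gives $M$. Its determinant is a square, so the indices agree by \eqref{eq:law}.
\end{proof}

\subsection{Blowing up}
For a line bundle $L$ on a smooth surface $S$, the bundle $\Omega_S\otimes L$ is relatively oriented by $(\det\Omega_S\otimes L)^{\otimes2}$. Its local indices are the indices of 1-forms defined above. In particular $\ind\omega$ does not depend on coordinates.

\begin{lemma}\label{lem:blowup}
Let $\pi$ be the blow-up of a rational point $p$ on a smooth surface, and let $\omega$ be a nonzero formal 1-form at $p$. Then
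\[\ind_p\omega=\q1+\sum_{q\in\pi^{-1}(p)}\Tr_{k(q)/k}\ind_q\pi^*\omega\in\W(k).\]
\end{lemma}
\begin{proof}
Neither side changes if we divide $\omega$ by $h$ and then alter $a,b$ in sufficiently high order. So we may assume that $\omega$ is a rational 1-form on $\PP^2$.

On a smooth projective surface $S$, the sum of the indices of a nonzero rational 1-form does not depend on the form. Indeed, given two forms, choose $L$ so ample that $\Omega_S\otimes L$ is globally generated and both forms have nonzero multiples among its sections. By Corollary \ref{cor:sum}, both sums equal $e^{\A^1}(\Omega_S\otimes L)$ in $\W(k)$.

Applying this to $\PP^2$ and to its blow-up, we see that $\sum_q\Tr\ind_q\pi^*\omega-\ind_p\omega$ is independent of $\omega$. Take $\omega=dz$, which has index zero at $p$. Its pull-back has one zero on the exceptional curve, where it is $d(yz')$. The index there is $\q{-1}=-\q1$.
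\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let the Gauss map have degree 4. Apply Lemma \ref{lem:blowup} to $d\Phi$ at each centre $p$ of the resolution, working over $k(p)$. It remains to find the indices on the resolved surface.

Where $\Phi=cy^m$ with $c$ a unit, $d\Phi$ is a multiple of the nowhere zero form $m\,dy+y\,dc/c$. The index is zero. At a crossing $\Phi=cy^mz^n$, and $d\Phi$ is a multiple of
\[mz\,dy+ny\,dz+yz\,dc/c.\]
The index is $\q{-mn}$. Consequently
\[\ind d\Phi=\sum_p\Tr_{k(p)/k}\q1-\sum_q\Tr_{k(q)/k}\q{m_qn_q}.\]
Proposition \ref{prop:obstruction} and Lemma \ref{lem:potential} now give $\ind_l\sigma_f=\Type(l)$.

Thus the first assertion holds for every line. The bundle $\mathcal E$ is globally generated and all zeros of $\sigma_f$ are planar. The other two assertions follow from Corollary \ref{cor:sum} and the value of $e^{\A^1}(\mathcal E)$ in \eqref{eq:count}.\qed

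\section{The dynamic Euler number and distinguished varieties}

The distinguished varieties of $\sigma$ are the supports of the irreducible components of the normal cone of $Z$ in $Y$ \cite[\S6.1]{Fu}. This cone has pure dimension $N$.

Let $x$ be a planar zero. If $a$ or $b$ is a unit, then $Z$ is a local complete intersection of dimension one at $x$, and the cone is a vector bundle there. Otherwise $(a,b)$ is a regular sequence, so the generators in \eqref{eq:pres} are analytically independent and the fibre of the cone over $x$ has dimension $N$.

Hence, if all zeros are planar, the distinguished varieties are the irreducible curves in $Z$ together with its isolated and embedded points. A distinguished point $x$ contributes $\ind_x\sigma_t$. A curve contributes the sum of $\ind_x\sigma_t$ over its non-distinguished points. For general $\sigma_1$, no zero tends to a non-distinguished point lying on two curves, since $\Delta$ is a unit at these finitely many points.

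\begin{proof}[Proof of Theorem \ref{thm:true}]
By Proposition \ref{prop:obstruction}, all zeros of $\sigma_f$ are planar. Proposition \ref{prop:split} and Corollary \ref{cor:sum} give the formula for each line and the sum of the first residues. At a non-distinguished point $\deg(a,b)=0$, so a curve has first residue zero.

Suppose all curves have even multiplicity. Then each $h$ is a unit times a square $h_0^2$. The ideal $(h_0)$ in $k[[y,z]]/(h,\Delta)$ is totally isotropic and has half the dimension. So $\deg(h,\Delta)$ is a multiple of $\HH$. As $\q{-t}\HH=\HH$, every contribution lies in $\GW(k)$. Its Witt class is its first residue. Its rank is independent of the general deformation by classical dynamic intersection theory \cite[Ch.~11]{Fu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Use coordinates $u,v,x_1,\dots,x_n$, and let $l=\{x_1=\dots=x_n=0\}$. Put
\[f=(u^2x_1-vx_2^2)B+\sum_{j=3}^nx_jA_j,\]
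where $B$ and the $A_j$ are general forms subject to $B|_l=u^{2n-4}$ and $A_j|_l=u^{2n-2j}v^{2j-2}$. The hypersurface contains the cubic surface
\[S=\{u^2x_1=vx_2^2,\ x_3=\dots=x_n=0\},\]
which is ruled by the lines $x_2=\tau u$, $x_1=\tau^2v$. The line $l$ is the ruling with $\tau=0$.

The hypersurface is smooth outside $S$ by Bertini's theorem, and smooth along $l$ by inspection. At points outside $l$ the values of $B$ and the $A_j$ are arbitrary. A singularity at a smooth point of $S$ therefore imposes the $n-1$ conditions $B=A_j=0$. On the singular line of $S$ it imposes the $n-2$ conditions $A_j=0$. So there are no singular points for $n\ge4$ and finitely many for $n=3$.

Use the chart $x_j=y_ju+z_jv$ and the monomial frame, which are compatible with the orientation \cite[\S2]{EMP}. To first order, the components of $\sigma_f$ are the $y_j,z_j$ with $j\ne2$, except for the coefficients of $u^{2n-3}v^2$ and $u^{2n-4}v^3$. Let $\Sigma$ be the formal surface on which all components but these two vanish. Its coordinates are $y=y_2$ and $z=z_2$.

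On $\Sigma$ the two remaining components are $-2yz$ and $-z^2$, up to terms of order three. Both vanish on the curve $z=0$ of rulings of $S$. So $l$ is a planar zero with
\[h=z,\qquad a=-2y+\cdots,\qquad b=-z+\cdots,\]
and it is a distinguished point.

Let $c$ be the coefficient of $u^{2n-4}v^3$ in $g|_l$. If $c\ne0$, the deformation is transverse, and $\Delta\equiv2cy$ modulo $(z,y^2)$. Thus $\deg(a,b)=\q2$ and $\deg(h,\Delta)=\q{-2c}$. Proposition \ref{prop:split} gives $\q2+\q{2ct}$.
\end{proof}

\section{The lines on special quintic threefolds}

In this section $\operatorname{char}k=0$.

\subsection{Lines of corank two}
By Proposition \ref{prop:obstruction} and Lemma \ref{lem:potential}, the leading form of $\Phi$ is a nonzero multiple of
\[\Phi_0=\rho\big((yu+zv)^{\mu+1}C\big).\]
Suppose $\Phi_0$ has no repeated root, and let $R$ be the \'etale algebra of its roots. Then $l$ is isolated of multiplicity $\mu^2$, and one blow-up resolves $\Phi$. Hence
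\[\Type(l)=\q{\Res(P_1,P_2)}\big(\Tr_{R/k}\q{\mu+1}-\q1\big).\]

\subsection{The Fermat quintic}
Geometrically, the Fano scheme of the Fermat quintic consists of 50 curves of multiplicity two. It is a local complete intersection except at 375 lines, where two curves cross \cite{AK,CK}; see also \cite[\S6]{P}. Only these 375 lines can have nonzero type.

At such a line $P_1$ and $P_2$ are multiples of $u^4$ and $v^4$, so their resultant is a square. Also $\mu=5$, and $\Phi_0$ is a multiple of $y^3z^3$. As $d\Phi$ vanishes doubly on both curves, $\Phi$ is a unit times the product of the cubes of their equations. There is one crossing and nothing to blow up, so the type is $\q9=\q1$.

The 375 lines form 15 copies of $\operatorname{Spec}k[x,x']/(x^5-1,x'^5-1)$. The trace form of this algebra has Witt class $\q5^2=\q1$. We recover the total $15\q1$ without deforming any line. Pauli's decomposition for the Fermat quintic is a special case of the last sentence of Theorem \ref{thm:true}.

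\subsection{Real quintics}
\begin{corollary}
Let $l$ be a real line of corank two on a smooth real quintic threefold, and let $r$ be the number of real branches of the reduced curve $\{\Phi=0\}$. Then $\Type(l)$ has signature
\[\operatorname{sign}\Res(P_1,P_2)\cdot(r-1).\]
Every smooth real quintic threefold contains at least three distinct real lines that are isolated or embedded points of its Fano scheme.
\end{corollary}
\begin{proof}
Traces from $\mathbb C$ have signature zero. If the resolution has $j\ge1$ real centres, the real exceptional curves form a tree with $j-1$ crossings, and each real branch adds one crossing. If $j=0$, there are $r-1$ crossings. In both cases the real crossings outnumber the real centres by $r-1$.

Since $0\le r\le\mu+1\le6$, such a line contributes at most 5 in absolute value. Any other line contributes at most 1. Only isolated and embedded points contribute, and the total is 15.
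\end{proof}

\end{document}
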